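\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\gap}{\mathfrak{g}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Inertial manifolds via spatial averaging on arbitrary flat tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In three dimensions, the Spatial Averaging Principle of J.~Mallet-Paret and G.R.~Sell requires a rational period lattice. We replace it with a weighted gap condition that applies to any lattice and allows the spectral gaps to tend to zero. As a result, the scalar equation $u_t+\sigma(-\Delta)u=f(x,u)$ has inertial manifolds on every flat 3-torus as soon as $\sigma'(\lambda)\to\infty$, however slowly. We also obtain inertial manifolds on every flat 3-torus for the simplified Bardina model and for the Navier--Stokes equations with hyperviscosity exponent above $3/2$, and on every flat 2-torus for scalar equations with diffusion $(-\Delta)^\beta$, $\beta>3/4$. No cut-off of the equation is used. For the Laplacian itself in three dimensions, we show that normally hyperbolic inertial manifolds can exist for all nonlinearities only if certain binary quadratic forms have unbounded gaps.
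\end{abstract}

\tableofcontents

\section{Introduction}

An inertial manifold reduces the long-time behavior of a dissipative equation to a finite system of ordinary differential equations. The construction of C.~Foias, G.R.~Sell and R.~Temam \cite{FST} needs a spectral gap that is large compared with the Lipschitz constant of the nonlinearity. Much of the later theory asks how far one can go without such a gap (see S.~Zelik \cite{Zelik}).

The basic test case is the scalar equation
\begin{equation}\label{eq:main}
u_t+\sigma(-\Delta)u=f(x,u)
\end{equation}
on a flat torus $\TT=\RR^d/\Gamma$. For $d=3$, the eigenvalues of $-\Delta$ near $\lambda$ have mean spacing of order $\lambda^{-1/2}$. On a general torus, this guarantees large gaps for $\sigma(\lambda)=\lambda^\beta$ only when $\beta>3/2$.

J.~Mallet-Paret and G.R.~Sell \cite{MPS} reached $\beta=1$ on the cube by their Spatial Averaging Principle. They use rationality of the lattice twice. It keeps distinct eigenvalues a fixed distance apart, and it provides wide spherical shells that contain no close pairs of lattice points. The three-dimensional applications collected by A.~Kostianko, X.~Li, C.~Sun and S.~Zelik \cite{KLSZ} rest on the same two facts. In the control-theoretic treatment of M.M.~Anikushin \cite{Anikushin}, which is our starting point, they appear as a lower bound on the product of the gap and the width of the shell. Neither fact is available on a general irrational torus.

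We develop a form of spatial averaging that needs neither. The distance from a frequency $\xi$ to the sphere $|\xi|^2=\lambda$ is compared with a weight, which is small unless $\xi$ is close to a hyperplane $\xi\cdot m=0$ with $m$ short. This defines a \emph{weighted gap} $\gap(\lambda)$. Our main result, Theorem~\ref{th:main}, gives inertial manifolds for \eqref{eq:main} whenever $\sigma'(\lambda)\gap(\lambda)$ is unbounded. Weighted gaps behave like ordinary gaps in one dimension less. Hence \emph{on every flat 3-torus it suffices that $\sigma'(\lambda)\to\infty$} (Corollary~\ref{cor:all}). This covers all $\beta>1$, as well as symbols growing like $\lambda\log\log\lambda$.

A simpler version of the argument applies to fluid models (Theorem~\ref{th:stat}). For the 3D Navier--Stokes equations with dissipation $(-\Delta)^\beta$, it gives inertial manifolds on every torus for $\beta>3/2$. The mean spacing gives only $\beta>2$, and C.G.~Gal and Y.~Guo \cite{GalGuo} obtained $\beta\ge3/2$ on the cubic torus. For \eqref{eq:main} in two dimensions, it lowers the exponent from $\beta\ge1$ to $\beta>3/4$. Spatial averaging at power scales was used earlier by Y.~Guo \cite{Guo} on the square 2-torus.

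The proof of the main theorem uses a change of variables that removes the nonresonant interactions between Fourier modes. It is modeled on the perturbation theory of periodic Schr\"odinger operators (see J.~Feldman, H.~Kn\"orrer and E.~Trubowitz \cite{FKT}, and the gauge transform of L.~Parnovski and A.V.~Sobolev \cite{PS}). Changes of variables have produced inertial manifolds in one dimension (A.~Kostianko and S.~Zelik \cite{KZ}; I.~Kukavica \cite{Kukavica}) and on the sphere (B.~Ingimarson, I.~Kukavica and Q.~Xu \cite{IKX}), where the gaps are large. Our gaps may be very small, which makes the errors of a cut-off hard to absorb. We therefore construct the manifold directly near the attractor, by a fixed point theorem for set-valued maps.

We do not settle the case $\sigma(\lambda)=\lambda$ on every 3-torus, or on almost every one. There our criterion is verified only for rational lattices and for a residual set of lattices. Theorem~\ref{th:nec} shows that some arithmetic input is unavoidable. If all scalar reaction-diffusion equations on a rectangular 3-torus have normally hyperbolic inertial manifolds, then the spectra of its two-dimensional faces have unbounded gaps. For general irrational faces this is an open problem (see \cite{KLSZ}; for almost all flat 2-tori, C.~Aistleitner, V.~Blomer and M.~Radziwi{\l}{\l} \cite{ABR} obtain gaps of $2.006$ times the mean). We also make no claim about the 2D Navier--Stokes equations on the torus.

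Section~\ref{sec:prelim} contains the abstract existence theorem and the lattice point estimates. Section~\ref{sec:stat} treats the equations for which a constant quadratic cone suffices. In Section~\ref{sec:nonstat} we construct cones depending on the state, prove the main theorem and discuss the Laplacian.

\section{Preliminaries}\label{sec:prelim}

\subsection{Inertial manifolds without a cut-off}

Let $A$ be a self-adjoint operator with compact resolvent in a real Hilbert space $\HH$, with eigenvalues $1\le\mu_1\le\mu_2\le\dots$. Let $P_j$ be the orthogonal projector onto the first $j$ eigenvectors, and put $Q_j=I-P_j$. Consider
\begin{equation}\label{eq:abs}
\dot y+Ay=G(y)
\end{equation}
in an open ball $\cB\subset\HH$. We assume that $A^{-1/2}G\colon\cB\to\HH$ is of class $C^1$ and
\begin{equation}\label{eq:L}
|A^{-1/2}G(y)|\le L,\qquad \|A^{-1/2}G'(y)\|\le L\qquad\text{for } y\in\cB .
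\end{equation}
Then \eqref{eq:abs} generates a continuous local semiflow $\varphi^t$ in $\cB$, whose trajectories satisfy the usual energy identities.

An \emph{attractor} is a compact invariant set $\cA$ that uniformly attracts one of its neighborhoods. An $N$-dimensional \emph{inertial manifold} for $\cA$ is a set $\mathfrak M$ with the following properties.
\begin{enumerate}
\item It is the graph of a Lipschitz map from an open subset of $P_N\HH$ to $Q_N\HH$.
\item It contains $\cA$ and is positively invariant.
\item There is $\nu>0$ such that, for every trajectory $y(t)$ tending to $\cA$, some trajectory $v(t)\in\mathfrak M$, defined for large $t$, satisfies $|y(t)-v(t)|=O(e^{-\nu t})$.
\end{enumerate}
If $\cA$ is the global attractor, the last property concerns all trajectories.

We use two classical results. By the Kirszbraun--Valentine theorem \cite{Valentine}, a Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant. By the Kakutani--Fan theorem \cite{Fan}, a set-valued self-map of a nonempty compact convex subset of a locally convex space has a fixed point, provided that its graph is closed and its values are nonempty and convex.

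\begin{theorem}\label{th:abs}
Let $\cA\subset\cB$ be an attractor of \eqref{eq:abs}. Take $\mu\in(\mu_N,\mu_{N+1})$ with $\mu>5L^2$, and put $D=A-\mu I$. Suppose that some continuous function $a\colon\cB\to\RR$ satisfies
\begin{equation}\label{eq:SA}
\big\||D|^{-1/2}\big(G'(y)-a(y)I\big)|D|^{-1/2}\big\|\le\tfrac14\qquad\text{for } y\in\cB .
\end{equation}
Then $\cA$ has an $N$-dimensional inertial manifold with Lipschitz constant $1/2$ and rate $\nu=(\mu-5L^2)/2$.
\end{theorem}

\begin{proof}
Write $P=P_N$ and $Q=Q_N$. Let $\cU$ consist of the points whose trajectories stay in $\cB$ and tend to $\cA$. Since attractors are Lyapunov stable, $\cU$ is an open positively invariant neighborhood of $\cA$.

\emph{Step 1: cones.} Let $w$ be the difference of two trajectories in $\cU$. Averaging $G'$ and $a$ over the segment between them gives
\[
\dot w=-Dw+(\bar a(t)-\mu)w+R(t)w,\qquad \big\||D|^{-1/2}R(t)|D|^{-1/2}\big\|\le\tfrac14 .
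\]
For $\theta\in\{1/2,1\}$, put $V_\theta(w)=|Qw|^2-\theta^2|Pw|^2$. Let $z_+$ and $z_-$ be the norms of $|D|^{1/2}Qw$ and $|D|^{1/2}Pw$. Pairing the equation with $Qw-\theta^2Pw$, we get
\begin{equation}\label{eq:cone}
\tfrac12\tfrac{d}{dt}V_\theta(w)-(\bar a-\mu)V_\theta(w)\le-z_+^2-\theta^2z_-^2+\tfrac14(z_+^2+z_-^2)\le0 .
\end{equation}
So the inequality $V_\theta(w)\le0$ is preserved in forward time. While $V_1(w)\le0$, we have $|P\dot w|\le C_N|Pw|$. Therefore
\begin{equation}\label{eq:nonzero}
V_1(w(t_0))\le0\ \text{ and }\ w(t_0)\ne0\quad\Longrightarrow\quad Pw(t)\ne0\ \text{ for } t\ge t_0 .
\end{equation}
Moreover, \eqref{eq:L} gives $\frac{d}{dt}|Qw|^2\le-\mu|Qw|^2+L^2|w|^2$. Hence
\begin{equation}\label{eq:squeeze}
\tfrac{d}{dt}|Qw|^2\le-2\nu|Qw|^2\qquad\text{while } |Pw|\le2|Qw| .
\end{equation}

Suppose that $V_{1/2}(w(0))>0$ for two complete trajectories in $\cA$. Then the same inequality holds for all $t\le0$. As $\cA$ is bounded, \eqref{eq:squeeze} forces $Qw(0)=0$, a contradiction. Thus $\cA$ is the graph of a $1/2$-Lipschitz map on $P\cA$.

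\emph{Step 2: a compact family of graphs.} Along trajectories in $\cU$ we have $\frac{d}{dt}|Q_jy|^2\le-\mu_{j+1}|Q_jy|^2+L^2$. Consider the compact convex set
\[
\mathcal C=\{z\in Q\HH:\ |Q_jz|^2\le L^2/\mu_{j+1}\ \text{for all } j\ge N\}.
\]
It contains $Q\cA$, and the condition $Qy\in\mathcal C$ is preserved in forward time.

Let $\mathcal K$ be the set of $1/2$-Lipschitz maps $\Phi\colon P\HH\to\mathcal C$ whose graph $\gr\Phi$ contains $\cA$. It is convex, and by the Arzel\`a--Ascoli theorem it is compact for locally uniform convergence. Any $1/2$-Lipschitz map from a subset of $P\HH$ to $\mathcal C$ extends to such a map on $P\HH$: apply the Kirszbraun--Valentine theorem, and then the nearest point projection onto $\mathcal C$. In particular, $\mathcal K$ is nonempty.

\emph{Step 3: invariance.} For $\tau>0$ and $\Phi\in\mathcal K$, define
\[
\mathcal T_\tau(\Phi)=\{\widetilde\Phi\in\mathcal K:\ \varphi^\tau(\gr\Phi\cap\cU)\subset\gr\widetilde\Phi\}.
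\]
By Steps 1 and 2, the set $\varphi^\tau(\gr\Phi\cap\cU)$ is a partial $1/2$-Lipschitz graph with values in $\mathcal C$. It contains $\varphi^\tau(\cA)=\cA$. So $\mathcal T_\tau(\Phi)$ is nonempty, and it is clearly convex. The graph of $\mathcal T_\tau$ is closed, because $\cU$ is open and $\varphi^\tau$ is continuous.

The Kakutani--Fan theorem gives $\Phi_n\in\mathcal T_{1/n!}(\Phi_n)$. By iteration, for each rational $t>0$ and all large $n$, we have $\varphi^t(\gr\Phi_n\cap\cU)\subset\gr\Phi_n$. Any limit point $\Phi$ of the sequence $\Phi_n$ satisfies this inclusion for all rational $t>0$, and then for all $t\ge0$. Hence $\mathfrak M=\gr\Phi\cap\cU$ has the first two required properties.

\emph{Step 4: tracking.} Let $y(t)$ tend to $\cA$. After a time shift, we may assume that $y(0)$ is as close to $\cA$ as we wish. Put
\[
\delta=|Qy(0)-\Phi(Py(0))|\le\tfrac32\operatorname{dist}(y(0),\cA).
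\]
If $\delta=0$, there is nothing to prove. Otherwise, let $\mathcal O$ be the closed ball in $P\HH$ with center $Py(0)$ and radius $2\delta$. For $\zeta\in\mathcal O$, the point $v_\zeta=\zeta+\Phi(\zeta)$ is within $3\delta$ of $y(0)$, so it lies in $\cU$.

For $\zeta\in\partial\mathcal O$, we have $|Q(v_\zeta-y(0))|\le2\delta=|P(v_\zeta-y(0))|$. By \eqref{eq:nonzero}, the maps $\zeta\mapsto P(\varphi^t(v_\zeta)-y(t))$ never vanish on $\partial\mathcal O$. Their Brouwer degree is $1$ at $t=0$, so for each $T>0$ the map with $t=T$ has a zero $\zeta_T$.

By \eqref{eq:nonzero} again, the difference $w(t)=\varphi^t(v_{\zeta_T})-y(t)$ satisfies $|Pw|\le|Qw|$ on $[0,T]$. For a limit point of $\zeta_T$ as $T\to\infty$, this inequality holds for all $t\ge0$. Then \eqref{eq:squeeze} gives $|w(t)|=O(e^{-\nu t})$.
\end{proof}

\begin{remark}
We have $\||D|^{1/2}(D+i\omega)^{-1}|D|^{1/2}\|\le1$ for all real $\omega$. So \eqref{eq:SA} is a small-gain frequency condition of the kind discussed in \cite[Section 3]{Anikushin}, with $|D|^{1/2}$ as both the control and the observation operator. For diffeomorphisms in finite dimensions, locally invariant manifolds through a compact invariant set were constructed in another way by C.~Bonatti and S.~Crovisier \cite{BC}.
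\end{remark}

\subsection{Lattice points and weighted gaps}

Let $d\ge2$, and let $\Gamma'=\{\xi:\ \xi\cdot\Gamma\subset2\pi\mathbb Z\}$ be the lattice of frequencies. The letters $\xi,\eta,m,l$ denote its elements, and $\jb\xi=(1+|\xi|^2)^{1/2}$. The norm of $H^s=H^s(\TT)$ is given by $\|u\|_s^2=\sum\jb\xi^{2s}|\widehat u(\xi)|^2$. All constants may depend on $\Gamma$.

Matrices of operators are taken in the basis $e_\xi=e^{i\xi\cdot x}$, with row index $\eta$ and column index $\xi$. We use the Schur test in the following form. If a matrix is supported where $\jb\eta\le C\jb\xi$, and its entries are at most $\varepsilon\jb{\eta-\xi}^{-d-1}$ in modulus, then its norm in $H^s$ is $O(\varepsilon)$.

Comparing volumes, we see that
\begin{equation}\label{eq:slab}
\#\{\xi:\ |\xi|^2\le4X,\ |\xi\cdot m-t|\le1\}\le CX^{(d-1)/2}
\end{equation}
uniformly in $X\ge1$, $m\ne0$ and $t\in\RR$.

Fix any integer $p\ge d$. Define the resonance weight and the \emph{weighted gap} by
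\begin{equation}\label{eq:gap}
h(\xi)=\max_{m\ne0}\frac{\jb m^{-p}}{1+|\xi\cdot m|},\qquad
\gap(\lambda)=\inf_{\xi}\frac{\big||\xi|^2-\lambda\big|}{h(\xi)^2}.
\end{equation}
Note that $c\jb\xi^{-1}\le h(\xi)\le1$.

\begin{proposition}\label{prop:gap}
\begin{enumerate}
\item For every lattice there is $c>0$ such that each interval $[X,2X]$, $X\ge1$, contains a point $\lambda$ with $\gap(\lambda)\ge cX^{(3-d)/2}$.
\item Let $d=3$. If the lattice is rational, that is, all products $\xi\cdot\eta$ lie in $\gamma\mathbb Z$ for some $\gamma>0$, then $\limsup_{\lambda\to\infty}\gap(\lambda)=\infty$. The same holds for a residual set of lattices, and for a residual set of rectangular lattices.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:slab},
\[
\sum_{|\xi|^2\le4X}h(\xi)^2\le\sum_{m\ne0}\jb m^{-2p}\sum_{|\xi|^2\le4X}(1+|\xi\cdot m|)^{-2}\le CX^{(d-1)/2}.
\]
For $c\le1$, the set of $\lambda\in[X,2X]$ with $\gap(\lambda)<cX^{(3-d)/2}$ therefore has measure at most $2cCX$. Taking $c$ small proves item 1.

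The rational case of item 2 is in essence the arithmetic lemma of \cite{MPS}. Fix $K>0$. The points with $h(\xi)^2>\gamma/(2K)$ lie on finitely many planes $\xi\cdot m=t$. On such a plane, $|\xi|^2=t^2/|m|^2+|\pi_m\xi|^2$, where $\pi_m$ is the orthogonal projection onto $m^\perp$. The last term is a value of a positive binary form that is proportional to an integral one. By the theorem of P.~Bernays \cite{Bernays}, such a form takes $o(X)$ distinct values up to $X$.

Hence there are arbitrarily large $\lambda\in\gamma(\mathbb Z+\frac12)$ at distance at least $K$ from all these numbers $|\xi|^2$. Every other $|\xi|^2$ is at distance at least $\gamma/2$ from $\lambda$. So $\gap(\lambda)\ge K$.

Finally, for each $K$, the condition that $\gap(\lambda)>K$ for some $\lambda>K$ is open in the lattice. Indeed, only finitely many $\xi$ matter, and $h$ depends continuously on a lattice basis. Rational lattices are dense in both families, so the Baire theorem applies.
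\end{proof}

For constant cones we need an estimate for pairs of frequencies.

\begin{lemma}\label{lem:pairs}
Let $d\in\{2,3\}$. Suppose that $\delta=\delta(X)>0$ satisfies $(\delta+\delta^2\log X)X^{(d-3)/2}\to0$ as $X\to\infty$. Then for all large $X$ there is $\lambda\in[X,2X]$ such that
\[
\big||\xi|^2-\lambda\big|\ge cX^{1-d/2}\quad\text{and}\quad
\big||\xi|^2-\lambda\big|\,\big||\eta|^2-\lambda\big|\ge\delta^2\jb{\eta-\xi}^{-8}
\]
whenever $|\xi|^2,|\eta|^2\le4X$ and $\xi\ne\eta$.
\end{lemma}

\begin{proof}
There are $O(X^{d/2})$ points $\xi$. For small $c$, the first inequality therefore fails on a set of measure at most $X/2$.

For real $\alpha_1,\alpha_2$, the set of $\lambda$ with $|\lambda-\alpha_1||\lambda-\alpha_2|<\varrho^2$ has measure at most $C\min(\varrho,\varrho^2/|\alpha_1-\alpha_2|)$. Fix $m=\eta-\xi$, and apply this with $\varrho=\delta\jb m^{-4}$ and $\alpha_2-\alpha_1=2\xi\cdot m+|m|^2$. By \eqref{eq:slab}, the sum of these measures over $\xi$ is at most $CX^{(d-1)/2}(\varrho+\varrho^2\log X)$. The sum of these bounds over $m$ is $o(X)$.
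\end{proof}

\section{Stationary case: constant cones}\label{sec:stat}

Let $\mathbb P$ be the Leray projector, and let $g$ be a smooth solenoidal field with zero mean. We consider the following equations on an arbitrary flat torus:
\begin{align}
&u_t+(-\Delta)^\beta u+\mathbb P\operatorname{div}(u\otimes u)=g, && d=3,\ \beta>\tfrac32,\label{eq:hns}\\
&u_t-\Delta u+(I-\alpha^2\Delta)^{-1}\mathbb P\operatorname{div}(u\otimes u)=g, && d=3,\ \alpha>0,\label{eq:bardina}\\
&u_t+(-\Delta)^\beta u=f(x,u), && d=2,\ \beta>\tfrac34 .\label{eq:frac}
\end{align}
The first two are the hyperviscous Navier--Stokes equations and the simplified Bardina model. They are posed for solenoidal fields with zero mean, and any positive viscosity can be scaled to $1$. The third equation is scalar, with $f\in C^\infty(\TT\times\RR)$.

\begin{theorem}\label{th:stat}
Let $s\ge8$. Every attractor in $H^s$ of \eqref{eq:hns}, \eqref{eq:bardina} or \eqref{eq:frac} has inertial manifolds with arbitrarily large rates $\nu$.
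\end{theorem}

\begin{proof}
Write the equation as $u_t+(-\Delta)^\beta u=F(u)$, with $\beta=1$ for \eqref{eq:bardina}. The order $\ell$ of the nonlinearity is $1$, $-1$ and $0$ in the three cases. Put $\ell_+=\max(\ell,0)$, and fix a ball $\cB\subset H^s$ containing the attractor.

The map $F\colon\cB\to H^{s-\ell_+}$ is bounded together with its derivative, and $\ell_+\le\beta$. So \eqref{eq:L} holds for $A=(-\Delta)^\beta+I$ and $G(u)=F(u)+u$.

Let $a(u)=0$ for the fluid models, and let $a(u)$ be the mean of $f_u(\cdot,u)$ for \eqref{eq:frac}. Then $R=F'(u)-a(u)I$ has zero diagonal blocks, and
\begin{equation}\label{eq:blocks}
|R_{\eta\xi}|\le C\jb\eta^{\ell}\jb{\eta-\xi}^{-s}\qquad\text{for } u\in\cB .
\end{equation}

In all three cases, $\beta-\ell/2>(d+1)/4$. For small $\gamma>0$, Lemma~\ref{lem:pairs} therefore applies with $\delta=X^{\ell/2+1-\beta+\gamma}$. Take $\lambda$ from that lemma and put $\mu=\lambda^\beta+1$, so that $D$ has the entries $D_\xi=|\xi|^{2\beta}-\lambda^\beta$.

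Let $\Pi$ be the projector onto the shell $X/2\le|\xi|^2\le4X$. In the shell, $|D_\xi|\ge cX^{\beta-1}||\xi|^2-\lambda|$. By \eqref{eq:blocks} and the second inequality of the lemma, the entries of $|D|^{-1/2}\Pi R\Pi|D|^{-1/2}$ are at most $CX^{-\gamma}\jb{\eta-\xi}^{4-s}$. The Schur test shows that its norm is $O(X^{-\gamma})$.

Outside the shell, $|D_\xi|\ge c(X^\beta+|\xi|^{2\beta})$. For all $\xi$, the first inequality of the lemma gives $|D_\xi|\ge cX^{\beta-d/2}$. Since $R\colon H^s\to H^{s-\ell_+}$ is bounded, we obtain
\[
\big\||D|^{-1/2}(I-\Pi)R|D|^{-1/2}\big\|+\big\||D|^{-1/2}\Pi R(I-\Pi)|D|^{-1/2}\big\|\le CX^{\ell_+/2+d/4-\beta}.
\]
The exponent is negative in all three cases. So \eqref{eq:SA} holds, with $a+1$ in place of $a$, for all large $X$. Theorem~\ref{th:abs} gives the result.
\end{proof}

\section{Nonstationary case: the weighted gap condition}\label{sec:nonstat}

We return to \eqref{eq:main} with $f\in C^\infty(\TT\times\RR)$, under the following assumption.

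\medskip\noindent
\textbf{(SYM)} The function $\sigma\colon[0,\infty)\to\RR$ is nondecreasing. On some half-line $[\lambda_0,\infty)$ it is of class $C^2$, with $\sigma'\ge1$ and $|\sigma''(\lambda)|\le C\sigma'(\lambda)/\lambda$.
\medskip

Thus $\sigma'$ changes by a bounded factor when its argument does. Also, $\sigma(\lambda)\le C(1+\lambda)^b$ for some integer $b$. Adding the same multiple of $u$ to both sides of \eqref{eq:main}, we may assume that $A:=\sigma(-\Delta)\ge I$.

For an equilibrium $u$, let $\nu_1(u)\le\nu_2(u)\le\dots$ be the eigenvalues of $A-f_u(\cdot,u)$. We call an $N$-dimensional inertial manifold for $\cA$ \emph{separated} if $\nu_N(u)<\nu_{N+1}(u)$ at every equilibrium $u\in\cA$. Every normally hyperbolic inertial manifold is separated.

\begin{theorem}\label{th:main}
Let $\TT$ be a flat torus of dimension $d\ge2$. Assume \textup{(SYM)} and
\begin{equation}\label{eq:WG}
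\limsup_{\lambda\to\infty}\sigma'(\lambda)\,\gap(\lambda)=\infty .
\end{equation}
Let $s\ge2p+2b+d+5$. Then every attractor of \eqref{eq:main} in $H^s$ has separated inertial manifolds with arbitrarily large rates $\nu$.
\end{theorem}

Combining this with item 1 of Proposition~\ref{prop:gap}, we get the following.

\begin{corollary}\label{cor:all}
Under \textup{(SYM)}, the conclusion of Theorem~\ref{th:main} holds on every flat 3-torus if $\sigma'(\lambda)\to\infty$. It holds on every flat $d$-torus if $\sigma'(\lambda)\lambda^{(3-d)/2}\to\infty$.
\end{corollary}

\subsection{Removal of nonresonant interactions}

Put $r=2p+d+5$, so that $s\ge r+2b$. Let $\cB_R$ be the open ball of radius $R$ about zero in $H^s$, and choose $R_*$ such that the attractor $\cA$ lies in $\cB_{R_*}$. All estimates below are uniform in $u\in\cB_{3R_*}$.

We use a parameter $\rho\ge2$ with $\rho^2\ge\lambda_0$. Constants written $C$ or $c$ do not depend on $\rho$, while those written $C_\rho$ or $c_\rho$ may.

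Call a pair $(\xi,m)$ \emph{nonresonant} if $|\xi\cdot m|\ge\rho\jb m^2$. For such a pair, and $\eta=\xi+m$, we have $|m|\le|\xi|/2$ and $|\xi|,|\eta|\ge\rho$. Moreover,
\begin{equation}\label{eq:compare}
\tfrac12\jb\xi\le\jb\eta\le\tfrac32\jb\xi,\qquad
\big||\eta|^2-|\xi|^2\big|\ge|\xi\cdot m|,\qquad 1+|\eta\cdot m|\le2|\xi\cdot m| .
\end{equation}
Define
\[
k(\xi,m)=\frac1{\sigma(|\xi+m|^2)-\sigma(|\xi|^2)}
\]
for nonresonant pairs, and $k(\xi,m)=0$ for all other pairs. Since $\sigma'\ge1$, it follows from \eqref{eq:compare} that
\begin{equation}\label{eq:k}
|k(\xi,m)|\le\min\Big\{\frac1\rho,\ \frac2{1+|\xi\cdot m|},\ \frac2{1+|\eta\cdot m|}\Big\}.
\end{equation}

For a real function $q$, put
\[
S(q)e_\xi=\sum_m k(\xi,m)\,\widehat q(m)\,e_{\xi+m}.
\]
This operator preserves real functions. The commutator $[A,S(q)]=AS(q)-S(q)A$ has the entry $\widehat q(m)$ at each nonresonant pair, and no other entries. In other words, it is the nonresonant part of multiplication by $q$. As $\sum|\widehat q(m)|\le C\|q\|_d$, in every Sobolev space we have
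\begin{equation}\label{eq:S}
\|S(q)\|\le C\rho^{-1}\|q\|_d,\qquad \|[A,S(q)]\|\le C\|q\|_d .
\end{equation}

From now on, $f(u)$ stands for $f(\cdot,u)$, and
\[
q=q(u)=f_u(u),\qquad \dot q=\dot q(u)=f_{uu}(u)\big(f(u)-Au\big).
\]
Thus $\dot q$ is the time derivative of $q$ along \eqref{eq:main}. These are smooth maps from $\cB_{3R_*}$ into $H^s$ and $H^{s-2b}$, bounded together with their derivatives. They satisfy
\begin{equation}\label{eq:q}
|\widehat q(m)|+|\widehat{\dot q}(m)|\le C\jb m^{-r},\qquad
\|q'(u)w\|_d+\|\dot q'(u)w\|_d\le C\|w\|_{s-2}.
\end{equation}
For the second bound we used that $H^d$ is an algebra and $d+2b\le s-2$.

The change of variables is
\begin{equation}\label{eq:Psi}
y=\Psi(u)=u-S(q(u))u .
\end{equation}
Write $S=S(q(u))$ and $Tw=S(q'(u)w)u$. Then $\Psi'(u)=I-S-T$, and
\begin{equation}\label{eq:T}
\|Tw\|_s\le C\rho^{-1}\|w\|_{s-2}.
\end{equation}
For large $\rho$, we have $\|\Psi'-I\|\le1/6$. Then $\Psi$ is a diffeomorphism of $\cB_{3R_*}$ onto an open set that contains $\cB:=\cB_{2R_*}$, and $\Psi(\cA)\subset\cB$.

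Solutions of \eqref{eq:main} are smooth for $t>0$. Differentiating \eqref{eq:Psi}, we find that $y$ solves \eqref{eq:abs} with $G=\mathcal G\circ\Psi^{-1}$, where
\[
\mathcal G(u)=(I-S)f(u)-[A,S]u-S(\dot q)u .
\]
By \eqref{eq:S} and \eqref{eq:q}, the map $G\colon\cB\to H^s$ is of class $C^1$ and is bounded together with its derivative. So \eqref{eq:L} holds. Note that $\Psi$ and $L$ do not depend on where the spectrum will be cut.

\begin{lemma}\label{lem:rem}
Let $a=a(u)$ be the mean of $q(u)$. Then
\[
\mathcal G'(u)-a\Psi'(u)=R+E,\qquad\text{where } \|Ew\|_s\le C\|w\|_{s-2}.
\]
The matrix of $R$ is supported where $\jb\eta\le3\jb\xi$, and
\begin{align}
|R_{\eta\xi}|&\le C_\rho\jb{\eta-\xi}^{p+2-r}\min\{h(\xi),h(\eta)\},\label{eq:off}\\
|R_{\xi\xi}|&\le C_\rho\,h(\xi)^2 .\label{eq:diag}
\end{align}
\end{lemma}

\begin{proof}
Split multiplication by $q-a$ as $W+W'$, where $W$ retains the entries with $\jb\eta\le2\jb\xi$. On the support of $W'$ we have $\jb\eta\le2|\eta-\xi|$. The Young inequality gives $\|W'w\|_s\le C\|q\|_s\|w\|_d$.

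Direct differentiation yields the stated identity, with
\begin{align*}
R&=(W-[A,S])-S(\dot q)-SW,\\
Ew&=(I-S)W'w+aTw-S(q'w)f(u)-[A,S(q'w)]u-S(\dot q'w)u .
\end{align*}
The bound on $E$ follows from \eqref{eq:S}, \eqref{eq:q} and \eqref{eq:T}. The support property follows from \eqref{eq:compare}.

We check \eqref{eq:off} for each of the three terms of $R$. Put $m=\eta-\xi$ and $h_*=\min\{h(\xi),h(\eta)\}$.

The matrix $W-[A,S]$ has the entry $\widehat q(m)$ only at pairs with $m\ne0$ and $|\xi\cdot m|<\rho\jb m^2$. At these pairs also $|\eta\cdot m|<(\rho+1)\jb m^2$, so $h_*\ge c_\rho\jb m^{-p-2}$. This gives \eqref{eq:off} for the first term.

By \eqref{eq:k}, the entries of $S(\dot q)$ are at most $C\jb m^{p-r}h_*$.

For the third term, note that $1+|\xi\cdot l|\le(1+|\eta\cdot l|)\jb m\jb l$. Hence \eqref{eq:k} gives $|k(\eta-l,l)|\le2\jb m\jb l^{p+1}h_*$, and
\[
|(SW)_{\eta\xi}|\le C\jb m\,h_*\sum_l\jb l^{p+1-r}\jb{m-l}^{-r}\le C\jb m^{p+2-r}h_* .
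\]

It remains to prove \eqref{eq:diag}. Only $SW$ contributes to the diagonal. If $k(\xi-l,l)\ne0$, then by \eqref{eq:compare} the entry from $\xi$ to $\xi-l$ belongs to $W$. Since $q$ is real, we may symmetrize in $l$:
\[
R_{\xi\xi}=-\frac12\sum_{l\ne0}|\widehat q(l)|^2\big(k(\xi-l,l)+k(\xi+l,-l)\big).
\]
If $|\xi\cdot l|<(\rho+1)\jb l^2$, the bracket has modulus at most $1\le C_\rho\jb l^{2p+4}h(\xi)^2$. Otherwise, both pairs are nonresonant. With $\sigma_\xi=\sigma(|\xi|^2)$, the bracket then equals
\[
\frac{2\sigma_\xi-\sigma_{\xi+l}-\sigma_{\xi-l}}{(\sigma_\xi-\sigma_{\xi-l})(\sigma_\xi-\sigma_{\xi+l})}.
\]
Put $\kappa=\sigma'(|\xi|^2)\ge1$. By (SYM), the numerator has modulus at most $C\kappa|l|^2$, and the denominator has modulus at least $c\kappa^2|\xi\cdot l|^2$. So the bracket is at most $C\jb l^{2p+2}h(\xi)^2$ in modulus. Summing over $l$ gives \eqref{eq:diag}.
\end{proof}

The cancellation between $l$ and $-l$ is the reason why $h^2$ appears in \eqref{eq:gap}. With $h$ in its place, the sum in the proof of Proposition~\ref{prop:gap} would have an extra logarithm.

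\subsection{Verification of the cone condition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $M\ge1$ be a large parameter. By \eqref{eq:WG}, we can choose $\lambda$, as large as we wish in terms of $M$, with $\sigma'(\lambda)\gap(\lambda)\ge2M^2$. Put $\mu=\sigma(\lambda)$ and $D_\xi=\sigma(|\xi|^2)-\mu$. The constants below depend on neither $M$ nor $\lambda$.

\emph{Step 1: an auxiliary weight.} Call $\xi$ \emph{critical} if $|D_\xi|<M$. By (SYM), every critical $\xi$ satisfies
\begin{equation}\label{eq:crit}
\big||\xi|^2-\lambda\big|<M,\qquad
|D_\xi|\ge\tfrac12\sigma'(\lambda)\big||\xi|^2-\lambda\big|\ge M^2h(\xi)^2 .
\end{equation}
In particular, $\mu$ is not an eigenvalue of $A$. Let $\Omega$ be the diagonal operator with entries
\[
\Omega_\xi=\begin{cases}|D_\xi| & \text{if $\xi$ is critical},\\[2pt]
\tfrac14\big(M+\lambda\jb\xi^{-2}\big) & \text{otherwise}.\end{cases}
\]
Then $\Omega_\xi\le|D_\xi|$. Indeed, let $\xi$ be noncritical. If $|\xi|^2\ge\lambda/2$, then $\Omega_\xi\le M\le|D_\xi|$. If $|\xi|^2<\lambda/2$, then $\Omega_\xi\le\lambda/2\le|D_\xi|$.

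From \eqref{eq:crit} and $h(\xi)\ge c\jb\xi^{-1}$, we also obtain, for all $\xi$,
\begin{equation}\label{eq:Omega}
cM^2\lambda^{-1}\le\Omega_\xi\le M+\lambda\jb\xi^{-2}\le2\lambda,\qquad \Omega_\xi\jb\xi^4\ge c\lambda .
\end{equation}
The last inequality means that
\begin{equation}\label{eq:smooth}
\|\Omega^{-1/2}w\|_{s-2}\le C\lambda^{-1/2}\|w\|_s .
\end{equation}

\emph{Step 2: the remainder.} We claim that, in $H^s$,
\begin{equation}\label{eq:RE}
\|\Omega^{-1/2}(R+E)\Omega^{-1/2}\|\le C_\rho M^{-1}.
\end{equation}
For $E$, this follows from \eqref{eq:smooth} and the bound $\|\Omega^{-1/2}\|\le C\lambda^{1/2}/M$.

For $R$, put $m=\eta-\xi$ and $J=|R_{\eta\xi}|(\Omega_\xi\Omega_\eta)^{-1/2}$. There are four cases.
\begin{itemize}
\item Neither index is critical. Then \eqref{eq:off} and $h\le1$ give $J\le C_\rho M^{-1}\jb m^{p+2-r}$.
\item Exactly one index is critical. Then \eqref{eq:off} and \eqref{eq:crit} give $J\le C_\rho M^{-3/2}\jb m^{p+2-r}$.
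\item Both are critical and $m\ne0$. Then $||\eta|^2-|\xi|^2|<2M$, so $|\xi\cdot m|$ and $|\eta\cdot m|$ are at most $M+|m|^2/2$. Hence $h(\xi)$ and $h(\eta)$ are at least $cM^{-1}\jb m^{-p-2}$. Now \eqref{eq:off} gives $|R_{\eta\xi}|\le C_\rho M\jb m^{2p+4-r}h(\xi)h(\eta)$, and \eqref{eq:crit} gives $J\le C_\rho M^{-1}\jb m^{2p+4-r}$.
\item The index $\xi=\eta$ is critical. Then \eqref{eq:diag} and \eqref{eq:crit} give $J\le C_\rho M^{-2}$.
\end{itemize}
Since $2p+4-r=-d-1$, the Schur test proves \eqref{eq:RE}.

\emph{Step 3: the change of variables.} Consider a nonzero entry of $\Omega^{1/2}S\Omega^{-1/2}$. By \eqref{eq:compare} and \eqref{eq:Omega}, we have $\Omega_\eta\le M+4\lambda\jb\xi^{-2}$.

If $\xi$ is not critical, then $\Omega_\eta\le16\Omega_\xi$, so the entry is at most $C\rho^{-1}\jb m^{-r}$. If $\xi$ is critical, then $\Omega_\eta\le9M$ and $|k(\xi,m)|\le2\jb m^ph(\xi)$. By \eqref{eq:crit}, the entry is at most $CM^{-1/2}\jb m^{p-r}$.

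Moreover, \eqref{eq:T}, \eqref{eq:Omega} and \eqref{eq:smooth} give $\|\Omega^{1/2}T\Omega^{-1/2}\|\le C\rho^{-1}$. Altogether,
\[
\|\Omega^{1/2}(\Psi'(u)-I)\Omega^{-1/2}\|\le C(\rho^{-1}+M^{-1/2}).
\]
We now fix $\rho$ so that the right-hand side is at most $1/2$ for all large $M$. Then $\|\Omega^{1/2}\Psi'(u)^{-1}\Omega^{-1/2}\|\le2$.

\emph{Step 4: the manifold.} For $y=\Psi(u)$, we have $G'(y)-aI=(R+E)\Psi'(u)^{-1}$. Since $\Omega\le|D|$, Steps 2 and 3 give
\[
\big\||D|^{-1/2}(G'(y)-aI)|D|^{-1/2}\big\|\le2C_\rho M^{-1}.
\]
For large $M$ this is \eqref{eq:SA}. We can take $\mu$ arbitrarily large while $L$ stays fixed. Theorem~\ref{th:abs} thus gives an inertial manifold $\mathfrak M$ for $\Psi(\cA)$, of some dimension $N$ and with an arbitrarily large rate.

The set $\Psi^{-1}(\mathfrak M)$ contains $\cA$ and inherits invariance and tracking. The map $\Psi-\mathrm{id}$ is $1/6$-Lipschitz, so a difference $w$ of two points of this set satisfies
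\[
\|Q_Nw\|_s\le\tfrac12\|P_Nw\|_s+\tfrac14\|w\|_s .
\]
Hence $\|Q_Nw\|_s\le\|P_Nw\|_s$, and $\Psi^{-1}(\mathfrak M)$ is a Lipschitz graph. Its projection to $P_NH^s$ is open by invariance of domain.

\emph{Step 5: separation.} Let $u\in\cA$ be an equilibrium, and let $w(t)$ solve $\dot w=-(A-q)w$. Put $z(t)=e^{(\mu-a)t}\Psi'(u)w(t)$. Then $\dot z=-Dz+(G'(\Psi(u))-aI)z$. The computation in \eqref{eq:cone} gives $\frac{d}{dt}V_1(z)\le-\varepsilon|V_1(z)|$ for some $\varepsilon>0$.

The span of the first $N+1$ eigenfunctions of $A-q$ contains a vector $w(0)\ne0$ with $P_Nz(0)=0$. Then $V_1(z(0))>0$, so $z$ grows exponentially as $t\to-\infty$. This forces $\nu_{N+1}(u)>\mu-a$.

Similarly, there is $w(0)\ne0$, orthogonal in $L^2$ to the first $N-1$ eigenfunctions, with $Q_Nz(0)=0$. Then $z$ grows exponentially as $t\to+\infty$, which forces $\nu_N(u)<\mu-a$. So the manifold is separated.
\end{proof}

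In the original variables, the invariant cones are defined by the forms $w\mapsto V_\theta(\Psi'(u)w)$. They play the role of the state-dependent quadratic Lyapunov functionals of \cite[Section 4]{Anikushin}.

\begin{remark}
Theorem~\ref{th:main} and Corollary~\ref{cor:all} also hold in any rectangular box, with $\gap$ taken for the doubled torus. This applies to Neumann conditions when $f=f(u)$, and to Dirichlet conditions when $f(u)$ is odd. By reflection, these problems are restrictions of a periodic one to the even or the odd functions. In both cases $q(u)$ is even, so $\Psi$ preserves the relevant subspace, and \eqref{eq:SA} restricts to it.
\end{remark}

\subsection{An arithmetic obstruction for the Laplacian}

For $d=3$ and $\sigma(\lambda)=\lambda$, condition \eqref{eq:WG} says that $\gap$ is unbounded. Item 1 of Proposition~\ref{prop:gap} gives only $\limsup\gap>0$. We now show that a gap condition cannot be dropped in this case. Earlier obstructions to normal hyperbolicity were found by J.~Mallet-Paret, G.R.~Sell and Z.~Shao \cite{MPSS} in dimension four, and by A.V.~Romanov \cite{Romanov} for systems in dimension three.

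\begin{theorem}\label{th:nec}
Let $d=3$, and let $m\in\Gamma'$ be primitive. Suppose that the set $\{|\zeta|^2:\zeta\in\pi_m\Gamma'\}$ has bounded gaps. Then there is $f\in C^\infty(\TT\times\RR)$, equal to $-u$ for large $|u|$, such that the global attractor of $u_t=\Delta u+f(x,u)$ has no separated inertial manifold.
\end{theorem}

\begin{proof}
Choose $K$ such that every open interval of length $K$ in $(0,\infty)$ contains some $|\zeta|^2$. Take a smooth $2\pi$-periodic function $v\ge0$ with mean $2K+2|m|^2$. We concentrate it so near zero that $\int_{-\pi}^{\pi}|y|v(y)\,dy\le|m|^2$. Put $\mathcal H_t=-\Delta-tv(m\cdot x)$.

\emph{Step 1: every high gap closes.} The span of the vectors $e_\xi$ with $\pi_m\xi=\zeta$ is invariant under $\mathcal H_t$. On it, $\mathcal H_t$ acts as $|\zeta|^2-|m|^2\partial_y^2-tv(y)$ on $(-\pi,\pi)$, with a quasi-periodic boundary condition. Denote its two lowest eigenvalues by $|\zeta|^2+E_j(\zeta,t)$, $j=1,2$. They are continuous in $t$, and
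\[
E_1(\zeta,0)\ge0,\qquad E_2(\zeta,0)\le|m|^2,\qquad E_1(\zeta,1)\le-2K-|m|^2,\qquad E_2(\zeta,1)\ge0 .
\]
The first two bounds are explicit. The third follows by testing with the lowest eigenfunction at $t=0$, which has constant modulus. For the fourth, a function with $\phi(0)=0$ satisfies $|\phi(y)|^2\le|y|\int|\phi'|^2$. Hence $\int v|\phi|^2\le|m|^2\int|\phi'|^2$ on a subspace of codimension one, and the minimax principle applies.

Suppose that the $N$th and $(N+1)$st eigenvalues of $\mathcal H_t$ are distinct for all $t\in[0,1]$. Then each of the above branches stays on one side of their midpoint. Let $\lambda$ be that midpoint at $t=0$. There is $N_0$ such that $\lambda>K+|m|^2$ whenever $N\ge N_0$. In that case, choose $\zeta$ and $\zeta'$ with
\[
\lambda<|\zeta|^2<\lambda+K,\qquad \lambda-|m|^2-K<|\zeta'|^2<\lambda-|m|^2 .
\]
The branch $|\zeta|^2+E_1(\zeta,t)$ starts above $\lambda$ and ends below $\lambda-K-|m|^2$. The branch $|\zeta'|^2+E_2(\zeta',t)$ starts below $\lambda$ and ends above $\lambda-K-|m|^2$. So the two branches change order, a contradiction. Thus, for every $N\ge N_0$, the $N$th gap of $\mathcal H_t$ closes at some $t\in[0,1]$.

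\emph{Step 2: the nonlinearity.} Let $\phi_t>0$ be the normalized ground state of $\mathcal H_t$, with eigenvalue $e(t)$. Both depend smoothly on $t\in\RR$. Put $U^t=\int_0^t\phi_\tau\,d\tau$. Since $\phi_t>0$, the map $(x,t)\mapsto(x,U^t(x))$ is a diffeomorphism onto an open subset of $\TT\times\RR$. For $t$ near $[0,1]$, define
\[
f(x,U^t(x))=-\Delta U^t(x).
\]
Each $U^t$ is then an equilibrium. Differentiating in $t$ gives $f_u(x,U^t)=tv(m\cdot x)+e(t)$. So the linearized operator at $U^t$ differs from $\mathcal H_t$ by a constant.

Take a constant $u_*$ above the range of these equilibria. Extend $f$ smoothly so that $f=\Lambda(u-u_*)$ near $u=u_*$ and $f=-u$ for large $|u|$. Choose $\Lambda$ so that the equilibrium $u_*$ is hyperbolic, with unstable dimension at least $N_0$.

The equation has a global attractor. It contains all $U^t$ with $t\in[0,1]$, and also the unstable manifold of $u_*$. Hence any inertial manifold has dimension $N\ge N_0$. By Step 1, it is not separated.
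\end{proof}

For a rectangular torus with periods $\ell_1,\ell_2,\ell_3$ and $m$ along the third axis, the numbers $|\zeta|^2$ are the values of $4\pi^2(n_1^2/\ell_1^2+n_2^2/\ell_2^2)$. Their gaps are expected to be unbounded for all periods. Theorem~\ref{th:nec} shows that any construction of normally hyperbolic inertial manifolds for all scalar reaction-diffusion equations on all rectangular 3-tori would prove this. In the other direction, Theorem~\ref{th:main} reduces the existence of separated inertial manifolds on a given 3-torus to the unboundedness of $\gap$.

\end{document}
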